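\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\NN}{\mathbb N}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Alexander duals of Stanley decompositions]
{Alexander duals of Stanley decompositions:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Soleyman Jahan's duality theorem for Stanley decompositions of
squarefree modules is false as stated. We prove a corrected theorem, and his
duality theorem for prime filtrations, by elementary linear algebra.
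\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$. Squarefree
$S$-modules are due to Yanagawa \cite{Y1}, and the Alexander dual $M^\vee$ of
such a module $M$ is due to R\"omer \cite{R} and Miller \cite{Mi}. Soleyman
Jahan \cite{SJ} states two main results about $M^\vee$. The first,
\cite[Theorem 2.3]{SJ}, says that prime filtrations dualize. The second,
\cite[Theorem 3.7]{SJ}, is the following assertion.

\begin{itemize}
\item[$(*)$] $M$ has a squarefree Stanley decomposition
$\bigoplus_{i=1}^t m_iK[Z_i]$ if and only if $M^\vee$ has a squarefree Stanley
decomposition $\bigoplus_{i=1}^t v_iK[W_i]$, where
$\supp(v_i)=\{j: x_j\notin Z_i\}$ and $W_i=\{x_j: j\notin\supp(m_i)\}$.
\end{itemize}
His arguments pass through the exterior algebra. Okazaki and Yanagawa
\cite[Section 3]{OY} later gave a direct argument with dual bases, in a more
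general setting.

We do not prove $(*)$ in this generality, because \emph{it is false}. Over
every field it fails for $M=S\oplus K$ with $n=2$, see Example~\ref{counter}.
The arguments in \cite{SJ} and \cite{OY} have the same gap. We know of no
earlier mention of this.

In Section 1 we recall the description of $M^\vee$ by transposed maps, which
lets us avoid the exterior algebra. In Section 2 we use it to prove the
theorem on prime filtrations for all squarefree modules.

In Section 3 we replace $(*)$ by Theorem~\ref{main}. A squarefree Stanley
decomposition determines a family of intervals $[F_i,G_i]$ of subsets of
$\{1,\ldots,n\}$. It dualizes if $G_i$ and $G_j$ are comparable whenever their
intervals meet, and also if it comes from a prime filtration. The proof is
that a certain pairing matrix is triangular. It follows that $(*)$ holds as
stated when all multigraded components of $M$ have dimension at most one,
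which covers squarefree monomial ideals and Stanley--Reisner rings. The
comparability condition is sharp, in the sense that every pair of intervals
violating it occurs in a counterexample (Proposition~\ref{sharp}). Over an
infinite field we also give a necessary and sufficient rank condition
(Proposition~\ref{rank}).

The idea of taking coordinate forms as generators of the dual decomposition
comes from \cite{SJ} and \cite{OY}. Testing a decomposition one degree at a
time, by bases and determinants, comes from \cite{BKU} and \cite{IKM}. For
quotients of squarefree monomial ideals, $(*)$ also follows by taking
complements in the interval partitions of \cite{HSY} and \cite{HVZ}. Numbered
references to \cite{BKU,HVZ,IKM,OY,SJ} are to the arXiv versions.

\section{The Alexander dual of a squarefree module}

We identify a subset $F$ of $[n]=\{1,\ldots,n\}$ with its $(0,1)$-vector, and
put $F^c=[n]\setminus F$, $x_F=\prod_{j\in F}x_j$ and $P_F=(x_j:j\in F)$. For
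a $K$-vector space $V$ we write $V^*=\Hom_K(V,K)$.

A finitely generated $\NN^n$-graded $S$-module $M$ is \emph{squarefree} if for
each $\mathbf a\in\NN^n$, with $H=\supp(\mathbf a)$, multiplication by
$x^{\mathbf a-H}$ is a bijection $M_H\to M_{\mathbf a}$. Such a module is
determined by the spaces $M_H$ and the maps $x_{G\setminus H}\colon M_H\to M_G$
for $H\subseteq G\subseteq[n]$. Kernels and cokernels of degree preserving
maps between squarefree modules are squarefree \cite[Lemma 2.3]{Y1}.

The \emph{Alexander dual} $M^\vee$ is the squarefree module obtained by
transposing these maps:
\begin{equation}\label{dual}
(M^\vee)_{H^c}=M_H^*,\qquad
(x_{G\setminus H}\,v)(m)=v(x_{G\setminus H}\,m)
\end{equation}
for $H\subseteq G$, $v\in M_G^*$ and $m\in M_H$. This is the standard
description of the functor of R\"omer and Miller, see \cite[Section 3]{Y2}. It
shows that $M\mapsto M^\vee$ is additive, contravariant and exact, and that
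$M^{\vee\vee}\cong M$.

\begin{Lemma}\label{cyclic}
If $A,B\subseteq[n]$ are disjoint, then
$\bigl(S/P_A(-B)\bigr)^\vee\cong S/P_B(-A)$.
\end{Lemma}

\begin{proof}
The component of $S/P_A(-B)$ in degree $H$ is $K$ if
$B\subseteq H\subseteq A^c$, and is $0$ otherwise. In the monomial bases, the
maps between nonzero components are identities. By \eqref{dual} the dual has
the same description, with the condition $A\subseteq H\subseteq B^c$.
\end{proof}

\section{Duals of prime filtrations}

The next result is \cite[Theorem 2.3]{SJ}. As there, it follows from exactness
and the cyclic case.

\begin{Theorem}\label{filtration}
Let $M$ be a squarefree $S$-module and let $A_i,B_i\subseteq[n]$ for
$i=1,\ldots,r$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are squarefree submodules $0=M_0\subset\cdots\subset M_r=M$
with $M_i/M_{i-1}\cong S/P_{A_i}(-B_i)$.
\item[(b)] There are squarefree submodules $0=L_r\subset\cdots\subset
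L_0=M^\vee$ with $L_{i-1}/L_i\cong S/P_{B_i}(-A_i)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a). Since $M_i/M_{i-1}$ is squarefree, no $x_j$ with $j\in B_i$ kills
its generator, so $A_i\cap B_i=\emptyset$. Put $L_i=(M/M_i)^\vee\subseteq
M^\vee$. Dualizing
\[
0\to M_i/M_{i-1}\to M/M_{i-1}\to M/M_i\to0
\]
gives $L_{i-1}/L_i\cong(M_i/M_{i-1})^\vee$, and Lemma~\ref{cyclic} yields (b).
The converse follows from $M^{\vee\vee}\cong M$.
\end{proof}

The factors appear in reverse order. The wording of \cite[Theorem 2.3]{SJ}
omits this reversal, but \cite[Corollary 2.4]{SJ} has it, and the chain
$0\subset(x)\subset K[x]$ shows that it is needed.

\section{Duals of Stanley decompositions}

Let $M$ be a squarefree module. For $i=1,\ldots,t$ take
$F_i\subseteq G_i\subseteq[n]$ and $m_i\in M_{F_i}$, and put
$Z_i=\{x_j:j\in G_i\}$. We say that
\[
\D:\quad M=\bigoplus_{i=1}^t m_iK[Z_i]
\]
is a \emph{squarefree Stanley decomposition} with \emph{intervals} $[F_i,G_i]$
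if the elements $um_i$, where $1\le i\le t$ and $u$ is a monomial of $K[Z_i]$,
form a $K$-basis of $M$. A \emph{dual} of $\D$ is a squarefree Stanley
decomposition $M^\vee=\bigoplus_{i=1}^tv_iK[W_i]$ with intervals
$[G_i^c,F_i^c]$. Thus $v_i\in M_{G_i}^*$ and $W_i=\{x_j:j\notin F_i\}$.
Assertion $(*)$ says that a dual always exists.

\begin{Example}\label{counter}
Let $S=K[x,y]$ and $M=S\oplus S/(x,y)$. Then
\[
M=(1,0)K[x]\ \oplus\ (1,1)K[y]\ \oplus\ (xy,0)K[x,y]
\]
is a squarefree Stanley decomposition. Indeed, $(1,0)$ and $(1,1)$ form a
basis in degree zero, and the remaining elements are the $(u,0)$ for all
monomials $u\ne1$, each occurring once.

By Lemma~\ref{cyclic} we have $M^\vee\cong S\oplus xyS$. The generators of a
dual decomposition would have degrees $\{2\}$, $\{1\}$ and $\emptyset$. The
summand $xyS$ is zero in these degrees, so all three generators would lie in
the submodule $S\oplus0$. Hence no dual exists, and $(*)$ is false.
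Interchanging $M$ and $M^\vee$ shows that both implications in $(*)$ fail.
\end{Example}

The ingredients of this example are familiar. A module of depth zero may have
positive Stanley depth \cite{C}, and a free summand may raise the Stanley
depth \cite{IZ}. A closely related module appears in \cite[Example 3.3]{IKM}.

For $H\subseteq[n]$ we set
\[
T(H)=\{i:F_i\subseteq H\subseteq G_i\}.
\]
The following test is well known, compare \cite[Proposition 2.9]{BKU} and
\cite[Proposition 3.1]{IKM}.

\begin{Lemma}\label{basis}
The elements $m_i\in M_{F_i}$ give a squarefree Stanley decomposition with
intervals $[F_i,G_i]$ if and only if, for every $H\subseteq[n]$, the family
$(x_{H\setminus F_i}m_i)_{i\in T(H)}$ is a basis of $M_H$.
\end{Lemma}

\begin{proof}
Let $\mathbf a\in\NN^n$ have support $H$. There is a monomial $u\in K[Z_i]$
with $\deg u+F_i=\mathbf a$ exactly when $i\in T(H)$, and then
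$um_i=x^{\mathbf a-H}x_{H\setminus F_i}m_i$. Now use that
$x^{\mathbf a-H}\colon M_H\to M_{\mathbf a}$ is bijective.
\end{proof}

We come to the corrected form of $(*)$.

\begin{Theorem}\label{main}
Let $\D: M=\bigoplus_{i=1}^tm_iK[Z_i]$ be a squarefree Stanley decomposition
with intervals $[F_i,G_i]$. Linear forms $v_i\in M_{G_i}^*$ give a dual of
$\D$ if and only if the matrix
\[
Q_H=\bigl(v_i(x_{G_i\setminus F_j}m_j)\bigr)_{i,j\in T(H)}
\]
is invertible for every $H\subseteq[n]$. Such forms exist under either of the
following conditions.
\begin{enumerate}
\item[(a)] Whenever $[F_i,G_i]$ and $[F_j,G_j]$ meet, one of $G_i,G_j$
contains the other.
\item[(b)] For each $j$, the sum $\bigoplus_{k\le j}m_kK[Z_k]$ is a submodule
of $M$.
\end{enumerate}
\end{Theorem}

Up to renumbering, (b) means that $\D$ is induced by a prime filtration
\cite[Proposition 1.2]{HVZ}.

\begin{proof}
We have $H^c\in[G_i^c,F_i^c]$ if and only if $i\in T(H)$. So by
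Lemma~\ref{basis}, the $v_i$ give a dual if and only if for every $H$ the
forms $x_{G_i\setminus H}v_i$, $i\in T(H)$, are a basis of $M_H^*$. By
\eqref{dual}, their values on the basis $(x_{H\setminus F_j}m_j)_{j\in T(H)}$
of $M_H$ are the entries of $Q_H$. This proves the first claim.

Now let $v_i$ be the $i$-th coordinate form of the basis
$(x_{G_i\setminus F_k}m_k)_{k\in T(G_i)}$ of $M_{G_i}$. Then $Q_H$ has ones on
the diagonal. It suffices to show that $v_i(x_{G_i\setminus F_j}m_j)=0$ for
$j<i$ in $T(H)$.

In case (a), number the summands so that $|G_1|\ge\cdots\ge|G_t|$. Then
$F_j\subseteq H\subseteq G_i\subseteq G_j$, so $x_{G_i\setminus F_j}m_j$ is a
basis vector other than the $i$-th. In case (b), $x_{G_i\setminus F_j}m_j$
lies in $\bigoplus_{k\le j}m_kK[Z_k]$, so it is a combination of basis vectors
with indices $k\le j<i$. In both cases $v_i$ vanishes on it.
\end{proof}

\begin{Corollary}\label{thin}
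Assertion $(*)$ holds if $\dim_KM_H\le1$ for all $H\subseteq[n]$. In
particular it holds for $M=J/I$, where $I\subseteq J$ are squarefree monomial
ideals. It also holds for every squarefree module if $n=1$.
\end{Corollary}

\begin{proof}
Since $|T(H)|=\dim_KM_H$, the first hypothesis makes the intervals of any
decomposition disjoint. If $n=1$, any two subsets of $[n]$ are comparable. So
Theorem~\ref{main}(a) applies to $M$, and by \eqref{dual} it applies to
$M^\vee$ as well.
\end{proof}

Example~\ref{counter} has $n=2$ and just one component of dimension greater
than one, so it lies immediately beyond both hypotheses.

\begin{Remark}
The proof of \cite[Proposition 3.5]{SJ} uses the equation
$b_i(n_je_Te_H)=0$ for $j\ne i$. The construction in \cite[Section 3]{OY} uses
that dual bases are compatible with multiplication. Both amount to assuming
that, for the coordinate forms, every $Q_H$ is diagonal. In
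Example~\ref{counter}, however,
$Q_\emptyset=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.

The same example refutes the formula
$\widetilde h\text{-reg}(N)+\sdepth(N^\vee)=n$ of \cite[Section 3]{OY}. The
module $N=S\oplus xyS$ needs a generator of degree $\{1,2\}$, so
$\widetilde h\text{-reg}(N)=2=n$, whereas $\sdepth(N^\vee)\ge1$.

The applications of $(*)$ in \cite{SJ} to ideals and Stanley--Reisner rings,
including the one to partitionable complexes, need only
Corollary~\ref{thin}. We do not decide whether \cite[Corollary 3.8]{SJ}, which
is deduced from $(*)$, holds for arbitrary squarefree modules.
\end{Remark}

Next we show that no further pair of intervals can be allowed in
Theorem~\ref{main}(a).

\begin{Proposition}\label{sharp}
Suppose that $[F_1,G_1]$ and $[F_2,G_2]$ meet and that $G_1,G_2$ are
incomparable. Then there is a squarefree Stanley decomposition without a dual
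whose intervals are these two together with intervals of the form $[H,H]$.
\end{Proposition}

\begin{proof}
The set $C=G_1\cap G_2$ lies in both intervals. Let $M=S\oplus S/P_{C^c}$,
$m_1=(x_{F_1},0)$ and $m_2=(x_{F_2},x_{F_2})$. For every $H$, the elements
$x_{H\setminus F_i}m_i$ with $i\in\{1,2\}$ and $H\in[F_i,G_i]$ are linearly
independent. Indeed, each has nonzero first entry, and if both occur, then
$H\subseteq C$ and they are $(x_H,0)$ and $(x_H,x_H)$. Extend them to a basis
of $M_H$, and give each added vector the interval $[H,H]$. By
Lemma~\ref{basis} we obtain a squarefree Stanley decomposition. Since
$\dim_KM_C=2$, it has $T(C)=\{1,2\}$.

For $i=1,2$ the set $G_i\setminus C$ is nonempty, so $x_{G_i\setminus C}$
kills the nonzero element $(0,x_C)$ of $M_C$. Hence for any $v_1,v_2$, both
forms $x_{G_i\setminus C}v_i$ vanish on this element, and they are not a basis
of $M_C^*$.
\end{proof}

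Over an infinite field, an obstruction of this kind is the only one. The
following argument is that of Ichim, Katth\"an and Moyano-Fern\'andez
\cite{IKM}, applied to $M^\vee$. It uses Rado's theorem \cite{Ra}: subspaces
$V_1,\ldots,V_s$ of a finite dimensional vector space contain linearly
independent vectors $w_i\in V_i$ if and only if
$\dim\sum_{i\in U}V_i\ge|U|$ for all $U\subseteq\{1,\ldots,s\}$.

\begin{Proposition}\label{rank}
Let $K$ be infinite. Then $\D$ has a dual if and only if, for all
$H\subseteq[n]$ and all $U\subseteq T(H)$, the map
\[
M_H\longrightarrow\bigoplus_{i\in U}M_{G_i},\qquad
m\longmapsto(x_{G_i\setminus H}\,m)_{i\in U},
\]
has rank at least $|U|$.
\end{Proposition}

\begin{proof}
By transposition, this rank is the dimension of
$\sum_{i\in U}x_{G_i\setminus H}M_{G_i}^*\subseteq M_H^*$. By Rado's theorem,
the condition for a fixed $H$ therefore says that $\det Q_H$ is not
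identically zero as a polynomial function of $(v_1,\ldots,v_t)$. Over an
infinite field, finitely many nonzero polynomials are simultaneously nonzero
at some point. The assertion now follows from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKU} W. Bruns, C. Krattenthaler, J. Uliczka, \emph{Stanley
decompositions and Hilbert depth in the Koszul complex}, J. Commut. Algebra
\textbf{2} (2010), 327--357; arXiv:0909.0686.

\bibitem{C} M. Cimpoea\c{s}, \emph{Some remarks on the Stanley depth for
multigraded modules}, Le Matematiche \textbf{63} (2008), 165--171.

\bibitem{HSY} J. Herzog, A. Soleyman Jahan, S. Yassemi, \emph{Stanley
decompositions and partitionable simplicial complexes}, J. Algebraic Combin.
\textbf{27} (2008), 113--125.

\bibitem{HVZ} J. Herzog, M. Vladoiu, X. Zheng, \emph{How to compute the
Stanley depth of a monomial ideal}, J. Algebra \textbf{322} (2009),
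3151--3169; arXiv:0712.2308.

\bibitem{IKM} B. Ichim, L. Katth\"an, J. J. Moyano-Fern\'andez, \emph{How to
compute the Stanley depth of a module}, Math. Comp. \textbf{86} (2017),
455--472; arXiv:1503.00910.

\bibitem{IZ} B. Ichim, A. Zarojanu, \emph{An algorithm for computing the
multigraded Hilbert depth of a module}, Exp. Math. \textbf{23} (2014),
322--331; arXiv:1304.7215.

\bibitem{Mi} E. Miller, \emph{The Alexander duality functors and local duality
with monomial support}, J. Algebra \textbf{231} (2000), 180--234.

\bibitem{OY} R. Okazaki, K. Yanagawa, \emph{Alexander duality and Stanley
depth of multigraded modules}, J. Algebra \textbf{340} (2011), 35--52;
arXiv:1003.4008.

\bibitem{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J.
Math. Oxford \textbf{13} (1942), 83--89.

\bibitem{R} T. R\"omer, \emph{Generalized Alexander duality and applications},
Osaka J. Math. \textbf{38} (2001), 469--485.

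\bibitem{SJ} A. Soleyman Jahan, \emph{Stanley decompositions of squarefree
modules and Alexander duality}, arXiv:0709.4145 (2007).

\bibitem{Y1} K. Yanagawa, \emph{Alexander duality for Stanley--Reisner rings
and squarefree $\NN^n$-graded modules}, J. Algebra \textbf{225} (2000),
630--645.

\bibitem{Y2} K. Yanagawa, \emph{Derived category of squarefree modules and
local cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56}
(2004), 289--308; arXiv:math/0303110.

\end{thebibliography}

\end{document}
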